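\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wave}{\mathrm{wave}}
\newcommand{\src}{\mathrm{source}}
\newcommand{\hi}{\mathrm{high}}
\newcommand{\lo}{\mathrm{low}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The 3D Vlasov--Nordstr\"om system: a short proof]{A short proof of propagation of regularity and decay for the $3D$ massive relativistic Vlasov--Nordstr\"om system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's theorem on the $3D$ massive Vlasov--Nordstr\"om system: small, polynomially decaying data launch global solutions which decay at the sharp rates, have slowly growing high order energy, and scatter in the low order energy. The proof uses the classical vector fields without modification, one weight that is constant along characteristics, and the strong Huygens principle.
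\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{An overview}

Collisionless matter that interacts through a field travelling at the speed of light is modelled by a transport equation coupled to wave equations. In three dimensions, the small data problem for such a system meets two obstacles. Fast particles stay near the light cone for a long time, and there the field decays only like $1/t$. In addition the force has long range, so derivatives of the distribution function grow and the top order energy estimate is borderline.

For the Vlasov--Nordstr\"om system, Wang \cite{W} overcame both obstacles with no assumption on the support of the data. His proof rests on a second family of seventeen vector fields, a hierarchy of weights, and multilinear Fourier estimates. We prove the same theorem from three elementary observations. Below, $T=\p_t+\hat v\cdot\nabla_x$ is free transport, $S$ is the scaling field, and $u=t-\jb{x}$.

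The first observation is that the classical vector fields commute with the nonlinear transport operator up to an error of relative size $\epsilon\,(\jb{t}^{-1}+Tu/\jb{u})$, uniformly in $v$. Along a characteristic this is the derivative of a logarithm. Hence all vector fields can be treated alike, and no weight is lost at top order.

The second observation is the identity
\[
(S+3)F=t\,TF+\nabla_x\cdot\big((x-t\hat v)F\big).
\]
After averaging in $v$, both terms on the right gain almost a power of $t$. Integration along rays then gives the exact rate $t^{-3}$, even though the derivatives of $F$ grow. We apply this to the solution, and also to a negative power of a weight transported by the flow. The latter application closes the borderline estimate, and it requires no change of variables along the nonlinear flow.

The third observation is that the strong Huygens principle and the standard energy inequality already give the sharp decay away from the light cone, in $L^2$ and with no loss of derivatives.

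No null frame, modified vector field or decomposition of the field is needed. The Fourier transform is used only to pass to and from the norms in which Wang's theorem is stated.

\subsection{The Vlasov--Nordstr\"om system}

With $v^0=\sqrt{1+|v|^2}$, $\hat v=v/v^0$ and $\Box=\p_t^2-\Delta$, the system is
\begin{equation}\label{VN}
\left\{\begin{aligned}
&\Box\phi=\rho[f]:=\int_{\R^3}f\,\frac{dv}{v^0},\\
&Tf=(T\phi)(4f+v\cdot\nabla_vf)+\frac1{v^0}\nabla_x\phi\cdot\nabla_vf,\\
&(f,\phi,\p_t\phi)|_{t=0}=(f_0,\phi_0,\phi_1).
\end{aligned}\right.
\end{equation}
Calogero introduced it in \cite{C1} and proved global existence for compactly supported $f_0$ in \cite{C2}. Friedrich \cite{Fr} obtained decay for small compactly supported data. Fajman--Joudioux--Smulevici lifted Klainerman's vector fields \cite{K} to phase space in \cite{FJS1}. In \cite{FJS2} they treated \eqref{VN} with data on a hyperboloid, using modified vector fields. There they identified the good behavior of $v\cdot\nabla_v$ and confined the growth of the wave energy to the top order. Both features reappear below. As far as we know, \cite{W} contains the only earlier proof of the theorem considered here.

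The closest work in method concerns other systems. For Vlasov--Maxwell, Wei--Yang \cite{WY} use an iteration in the style of Glassey--Strauss \cite{GS} and integrate along characteristics in the variable $t-|x|$. We borrow both devices; the second is a relative of Alinhac's ghost weight \cite{A}. Bigorgne \cite{B1} showed that unmodified vector fields suffice for that system, by means of hierarchies in the commuted equations and the Glassey--Strauss decomposition. Sharp decay of the density despite growing derivatives is obtained in \cite{W,IPWW,B1} through the spatial average of $f$, and our scaling identity is a substitute for that argument. The dispersive estimate for the nonlinear flow goes back to Bardos--Degond \cite{BD}. For Vlasov--wave systems with exponentially decaying data, Bigorgne \cite{B2} bounds top order averages by means of a dispersive weight. He discusses the transported weight as a candidate, but uses an explicitly corrected weight instead. The profiles and energies of Section \ref{setup} are Wang's. None of the estimates of these papers is used in our proof.

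\subsection{A rough statement of the main result and the outline of the paper}

The precise statement, Theorem \ref{main}, needs some notation and is given in subsection \ref{precise}.

\begin{theorem}[A rough statement]
Small, regular and polynomially decaying data for \eqref{VN} give rise to a unique global solution. Its high order energy grows at most like a small power of $t$. Its low order energy stays bounded, and in that energy the solution approaches a linear one. The field, the density and their derivatives decay at the linear rates.
\end{theorem}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{prelim} fixes notation and proves two linear estimates for waves.
\item Section \ref{fields} proves the commutator inequality and constructs the weight.
\item Section \ref{setup} states the main theorem and deduces it from three propositions.
\item Sections \ref{wavepart} and \ref{vlasovpart} estimate the wave part and the Vlasov part. They yield global existence and decay.
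\item Section \ref{profiles} converts these estimates into bounds for Wang's energies.
\item Appendix \ref{data} deals with the initial data.
\end{itemize}

\section{Preliminaries}\label{prelim}

Fix an integer $N\ge30$ and $\delta\in(0,1/10]$, and put $\eta=\delta/(42N)$. Implicit constants depend only on $N$. We write $\jb{a}=(1+|a|^2)^{1/2}$ and $\p=(\p_t,\nabla_x)$, and for $t\ge0$ we set
\[
u=t-\jb{x},\qquad \tau=t+\jb{x},\qquad y=x-t\hat v .
\]
Thus $\jb{u}\sim1+|t-|x||\lesssim\tau$, and
\begin{equation}\label{Tu}
Tu=1-\hat v\cdot\frac{x}{\jb{x}}\ \ge\ 1-|\hat v|\ \ge\ \frac1{2(v^0)^2}.
\end{equation}

Let $\Gamma$ denote any of the vector fields
\[
\p_t,\qquad\p_{x_i},\qquad\Omega_i=(e_i\times x)\cdot\nabla_x,\qquad L_i=t\p_{x_i}+x_i\p_t,\qquad S=t\p_t+x\cdot\nabla_x .
\]
For a word $\alpha$ in these fields, put $\psi^\alpha=\Gamma^\alpha\psi$ and $|\psi|_k=\sum_{|\alpha|\le k}|\psi^\alpha|$. The commutators $[\Gamma,\p]$ are constant combinations of translations, so $|\p\psi|_k\sim\sum_{|\alpha|\le k}|\p\psi^\alpha|$. Also $\Box\Gamma=\Gamma\Box$, except that $\Box S=(S+2)\Box$. We use two classical inequalities of Klainerman for smooth $\psi$, see \cite{K} and \cite[Chapter VI]{H}:
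\begin{align}
\jb{u}^j|\p^j\psi|&\lesssim|\psi|_j,\label{gain}\\
\tau\jb{u}^{1/2}|\psi(t,x)|&\lesssim\big\||\psi|_2(t)\big\|_{L^2_x}.\label{KS}
\end{align}
Decay away from the light cone is measured by
\[
[\psi]_t=\sup_{d\ge1}\ d^{1/2}\|\psi(t)\|_{L^2(\{x:\,\jb{u}\ge d\})}.
\]
The choice $d=1$ shows that $\|\psi(t)\|_{L^2_x}\le[\psi]_t$.

\begin{lemma}[The linear decay estimate]\label{decay}
We have $\tau\jb{u}\,|\psi(t,x)|\lesssim\big[|\psi|_2\big]_t$.
\end{lemma}

\begin{proof}
If $|u(t,x)|\le4$, this is \eqref{KS}. Otherwise let $d=|u(t,x)|/4$ and let $\pm$ be the sign of $u(t,x)$. Take a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. On the part of the time slice where $d\le\pm u\le2d$ we have $\jb{x}\ge t/2$; for the sign $+$ this holds because $t\ge4d$. Since $\Omega_iu=0$, $Su=u+\jb{x}^{-1}$ and $L_iu=-ux_i/\jb{x}$, we get $|u|_2\lesssim d$ there. Hence $|\chi(\pm u/d)|_2\lesssim1$. Now apply \eqref{KS} to $\chi(\pm u/d)\psi$. The right side is $\lesssim d^{-1/2}[|\psi|_2]_t$.
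\end{proof}

\begin{lemma}[The localized energy estimate]\label{huygens}
We have
$[\p\psi]_t\lesssim[\p\psi]_0+\sup_{s\le t}\|\tau^{3/2}\Box\psi(s)\|_{L^2_x}$.
\end{lemma}

\begin{proof}
Let $U(t)=\sin(t|\nabla|)/|\nabla|$. The operators $\p U(t)$ have norm at most one on $L^2$, and their kernels are supported on $\{|x|=t\}$. By Duhamel's formula, $\p\psi(t)$ is a finite sum of these operators applied to components of $\p\psi(0)$, plus $\int_0^t(\p U)(t-s)\Box\psi(s)\,ds$. If $|x-x'|=t-s$, then $|t-|x||\le s+|x'|$, and so $\jb{u(t,x)}\le3\tau(s,x')$. Therefore
\[
\|\p\psi(t)\|_{L^2(\jb{u}\ge d)}\lesssim\|\p\psi(0)\|_{L^2(\tau\ge d/3)}+\int_0^t\|\Box\psi(s)\|_{L^2(\tau\ge d/3)}\,ds .
\]
At time $0$ we have $\tau\le\jb{u}$. In the integral we have $\tau\gtrsim s+d$, and $\int_0^\infty(s+d)^{-3/2}ds=2d^{-1/2}$.
\end{proof}

Fields and sources will be measured in the norms
\begin{align*}
\|\phi\|_{\wave}&=\sup_{t\ge0}\Big(\big[|\p\phi|_{N-1}\big]_t+\jb{t}^{-\eta}\big[|\p\phi|_N\big]_t\Big),\\
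\|\rho\|_{\src}&=\sup_{t\ge0}\Big(\big\|\tau^{3/2}|\rho|_{N-1}\big\|_{L^2_x}+\jb{t}^{-\eta}\big\|\tau^{3/2}|\rho|_N\big\|_{L^2_x}\Big).
\end{align*}

\section{Vector fields and a weight for the Vlasov equation}\label{fields}

In this section $\phi$ is any smooth function with
\begin{equation}\label{ball}
\|\phi\|_{\wave}\le\epsilon_1\le c\eta,
\end{equation}
where $c=c(N)>0$ is small. By Lemma \ref{decay},
\begin{equation}\label{ptw}
|\p\phi|_{N-3}\lesssim\epsilon_1\tau^{-1}\jb{u}^{-1}.
\end{equation}

\subsection{Commutation rules}

The lifts $\tilde\Gamma$ of the fields $\Gamma$ are
\[
\p_t,\qquad\p_{x_i},\qquad\tilde\Omega_i=\Omega_i+(e_i\times v)\cdot\nabla_v,\qquad\tilde L_i=L_i+v^0\p_{v_i},\qquad S .
\]
For $F=F(t,x,v)$, put $F^\alpha=\tilde\Gamma^\alpha F$ and $|F|_k=\sum_{|\alpha|\le k}|F^\alpha|$.

A \emph{symbol} is a function $a(v)$ with $|\nabla^ka|\lesssim_k(v^0)^{-k}$ for all $k\ge0$. The lifts map symbols to symbols. They map each $y_j$ to an affine function of $y$ whose coefficients are symbols; for instance $\tilde L_iy_j=-y_i\hat v_j$. Using this, and integrating by parts in $v$, we get
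\begin{equation}\label{symb}
|y|_k\lesssim\jb{y},\qquad\Big|\int aF\,dv\Big|_k\lesssim\int|F|_k\,dv\quad\text{for a symbol }a .
\end{equation}
Likewise $\Gamma\rho[F]=\rho[\tilde\Gamma F]$. So for a solution of \eqref{VN} there are constants $c_{\alpha\gamma}$ with
\begin{equation}\label{boxalpha}
\Box\phi^\alpha=\sum_{|\gamma|\le|\alpha|}c_{\alpha\gamma}\,\rho[f^\gamma].
\end{equation}

Set $K[\psi]=v\,T\psi+\nabla_x\psi/v^0$. One computes $\nabla_v\cdot K[\psi]=3T\psi$. For $\kappa\ge0$ define
\begin{equation}\label{Q}
Q_\kappa(\psi,F)=K[\psi]\cdot\nabla_vF+\kappa(T\psi)F=\nabla_v\cdot(K[\psi]F)+(\kappa-3)(T\psi)F .
\end{equation}
The Vlasov equation is $Tf=Q_4(\phi,f)$. Its characteristics are the integral curves of
\[
\TT=T-K[\phi]\cdot\nabla_v .
\]

\begin{lemma}\label{comm}
If $TF=Q_\kappa(\phi,F)$, then $TF^\alpha=\sum_{\beta+\gamma=\alpha}Q_\kappa(\phi^\beta,F^\gamma)$. The sum runs over the splittings of $\alpha$ into two complementary subwords.
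\end{lemma}

\begin{proof}
Let $B(\psi,F)=v^0Q_\kappa(\psi,F)=(v^0T\psi)(\kappa F+v\cdot\nabla_vF)+\nabla_x\psi\cdot\nabla_vF$. For $\tilde\Gamma\ne S$ we have $[\tilde\Gamma,v^0T]=0$ and
\[
\tilde\Gamma B(\psi,F)=B(\Gamma\psi,F)+B(\psi,\tilde\Gamma F).
\]
This is clear for translations and rotations. For boosts, use
\[
[\tilde L_j,v\cdot\nabla_v]=\p_{v_j}/v^0,\qquad[\tilde L_j,\p_{v_i}]=-\hat v_i\p_{v_j},\qquad[L_j,\p_{x_i}]=-\delta_{ij}\p_t .
\]
The three extra terms add up to $(T\psi-\hat v\cdot\nabla_x\psi-\p_t\psi)\p_{v_j}F=0$. For the scaling field, $v^0TS=(S+1)v^0T$ and $(S+1)B(\psi,F)=B(S\psi,F)+B(\psi,SF)$. Induction on $|\alpha|$ completes the proof.
\end{proof}

We now come to the first observation. Define
\[
\mu=\frac1\tau+\frac{Tu}{\jb{u}},\qquad DF=|F|+|v\cdot\nabla_vF|+\frac{|\nabla_vF|}{v^0},\qquad D_k=\sum_{|\gamma|\le k}DF^\gamma .
\]
For bounded $\kappa$ we have $|Q_\kappa(\psi,F)|\lesssim|\p\psi|\,DF$. Since $t-\hat v\cdot x=u+\jb{x}Tu$, the definition of $\tilde L$ gives
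\[
v^0\p_{v_i}=\tilde L_i-t\p_{x_i}-x_i\p_t,\qquad v\cdot\nabla_v=\hat v\cdot\tilde L-tT+(u+\jb{x}Tu)\p_t .
\]
The first identity yields the first bound below. The two identities and \eqref{Tu} yield the second:
\begin{equation}\label{D}
DF\lesssim|F|_1+\tau|\p F|,\qquad DF\lesssim\tau\jb{u}\mu\,|F|_1+t|TF| .
\end{equation}

\begin{lemma}\label{key}
Let $\kappa\in\{0,4\}$ and $TF=Q_\kappa(\phi,F)$. For $k\le N$,
\[
\sum_{|\alpha|\le k}|\TT F^\alpha|\lesssim\epsilon_1\mu|F|_k+R_k,\qquad\text{where}\quad R_k=\sum_{N-2\le j\le k}|\p\phi|_j\,D_{k-j}.
\]
In particular $R_k=0$ for $k\le N-3$.
\end{lemma}

\begin{proof}
By Lemma \ref{comm} and \eqref{ptw}, $\sum_{|\gamma|\le k}|TF^\gamma|\lesssim\epsilon_1\tau^{-1}D_k+R_k$. Insert this in the second bound of \eqref{D} and absorb the term $\epsilon_1D_k$. The result is
\[
D_k\lesssim\tau\jb{u}\mu\,|F|_{k+1}+tR_k .
\]
Next, $\TT F^\alpha=\kappa(T\phi)F^\alpha+\sum_{\beta+\gamma=\alpha,\,|\beta|\ge1}Q_\kappa(\phi^\beta,F^\gamma)$. With $D_{-1}=0$, it follows that
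\[
\sum_{|\alpha|\le k}|\TT F^\alpha|\lesssim\frac{\epsilon_1}{\tau}|F|_k+\frac{\epsilon_1}{\tau\jb{u}}D_{k-1}+R_k\lesssim\epsilon_1\mu|F|_k+R_{k-1}+R_k .
\]
Finally $R_{k-1}\le R_k$.
\end{proof}

\subsection{A weight transported by the flow}

Since $|K[\phi]|\lesssim v^0$, the characteristics are global. Define $w(t,x,v)\ge1$ by
\[
\TT w=0,\qquad w|_{t=0}=w_0:=(1+|x|^2+|v|^{20})^{1/2}.
\]

\begin{lemma}\label{weight}
We have $|\phi-\phi(0,0)|\lesssim\epsilon_1$, and the flow of $\TT$ preserves $dx\,dv$ up to a factor $\sim1$. Moreover,
\begin{gather}
(v^0)^{10}\lesssim w,\qquad\jb{x}\le w+t,\qquad\tau\lesssim w^2\jb{u},\qquad\jb{y}\lesssim w\jb{t}^\eta,\label{wb}\\
\int w^{-5}\,dv\lesssim\jb{t}^{-3+4\eta}.\label{rough}
\end{gather}
Given $C=C(N)$, if $c$ is small enough, then along every characteristic
\begin{equation}\label{mu}
\exp\Big(C\epsilon_1\int_s^t\mu\Big)\lesssim w\,\big(\jb{t}/\jb{s}\big)^{\eta/2},\qquad0\le s\le t .
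\end{equation}
\end{lemma}

\begin{proof}
Integrate $|\p\phi|\lesssim\epsilon_1\jb{u}^{-2}$, first along the time axis and then radially. This bounds $\phi-\phi(0,0)$. The identity $\nabla_v\cdot K[\phi]=3\TT\phi$ shows that the measure $e^{3\phi}dx\,dv$ is invariant. Direct computation gives
\[
\TT(\log v^0+\phi)=\frac{\p_t\phi}{(v^0)^2},\qquad\TT y=\frac{t}{(v^0)^2}\big(\nabla_x\phi+\hat v\,\p_t\phi\big).
\]
By \eqref{Tu} and \eqref{ptw}, these are $O(\epsilon_1Tu/\jb{u}^2)$ and $O(\epsilon_1Tu/\jb{u})$ respectively.

Fix a characteristic. On it $w$ is constant and $\dot u=Tu>0$. Since $\int_\R\jb{u}^{-2}du<\infty$, the energy $v^0$ stays comparable to its initial value, which gives $(v^0)^{10}\lesssim w$. The bound $\jb{x}\le w+t$ holds because $|\dot x|<1$. Next, $u(0)\ge-w$ and $\dot u\gtrsim w^{-1}$. Hence $t\lesssim w(u+w)\lesssim w^2\jb{u}$, and so $\tau=2t-u\lesssim w^2\jb{u}$.

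To prove \eqref{mu}, we claim that
\[
\operatorname{arsinh}u(s)\ge\log\jb{s}-4\log w-O(1).
\]
If $u(s)\ge0$, this follows from $\jb{s}\lesssim w^2\jb{u(s)}$. If $u(s)<0$, it follows from $|u(s)|\le w$, which forces $\jb{s}\lesssim w^3$. Since also $u(t)\le t$,
\[
\int_s^t\mu\le\log\frac{1+t}{1+s}+\operatorname{arsinh}u(t)-\operatorname{arsinh}u(s)\le2\log\frac{\jb{t}}{\jb{s}}+4\log w+O(1).
\]
As $\epsilon_1\le c\eta$, this proves \eqref{mu}. It also gives $\jb{y}\lesssim w+\epsilon_1\int_0^t\mu\lesssim w\jb{t}^\eta$.

Finally, $w^{-5}\lesssim\jb{t}^{4\eta}\jb{x-t\hat v}^{-4}(v^0)^{-5}$ and $(v^0)^{-5}dv=d\hat v$. This proves \eqref{rough}.
\end{proof}

\section{Set-up of the energy estimate}\label{setup}

\subsection{The profiles and their energies}

The objects of this subsection come from \cite{W}. They are needed for the statement of the theorem, but not for the construction of the solution. A hat on a function denotes its Fourier transform in $x$. The profiles are
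\[
g^\alpha(t,x,v)=f^\alpha(t,x+t\hat v,v),\qquad h^\alpha=e^{it|\nabla|}(\p_t-i|\nabla|)\phi^\alpha .
\]
With $c_{\alpha\gamma}$ as in \eqref{boxalpha}, the modified profiles $\tilde h^\alpha$ are given by
\begin{equation}\label{modified}
\widehat{\tilde h^\alpha}=\widehat{h^\alpha}+ie^{it|\xi|}\sum_\gamma c_{\alpha\gamma}\int\frac{\widehat{f^\gamma}(t,\xi,v)}{v^0(|\xi|-\hat v\cdot\xi)}\,dv .
\end{equation}
For a multi-index $\sigma$ and a word $\gamma$ with $|\sigma|+|\gamma|\le N$, the corrected spatial averages are
\[
m_{\sigma\gamma}(t,v)=\nabla_v^\sigma\int g^\gamma\,dx-\mathbf 1_{|\sigma|+|\gamma|=N}\ \nabla_v\cdot\int_0^t\!\!\int K[\phi](s,x+s\hat v,v)\,\nabla_v^\sigma g^\gamma(s,x,v)\,dx\,ds .
\]
Put $W=1+|x|^2+(x\cdot v)^2+|v|^{20}$ and
\[
\|h\|_{X_n}=\sup_{\xi\ne0}|\xi|^{n+1}|\nabla_\xi^n\hat h|,\qquad
\|h\|_{X_*}=\|h\|_{X_0}+\sup_{k\in\mathbb Z}2^{k/2}\|\nabla_\xi\hat h\|_{L^2(2^k\le|\xi|\le2^{k+1})} .
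\]
The four energies are
\begin{align*}
E^f_\hi&=\sum_{|\alpha|+k\le N}\|W^{20N}\nabla_{x,v}^kg^\alpha\|_{L^2_{x,v}},\qquad
E^f_\lo=\sum_{|\sigma|+|\gamma|\le N}\|(v^0)^{20N}m_{\sigma\gamma}\|_{L^2_v},\\
E^\phi_\hi&=\sum_{|\alpha|\le N}\Big(\|h^\alpha\|_{X_0}+\|\tilde h^\alpha\|_{X_*}+\|h^\alpha\|_{L^2}+\|\tilde h^\alpha\|_{L^2}\Big),\\
E^\phi_\lo&=\sum_{n\le3,\ |\alpha|\le20}\Big(\|h^\alpha\|_{X_n}+\jb{t}\|\p_th^\alpha\|_{X_n}+\jb{t}^2\Big\|\frac{\nabla}{1+|\nabla|}\p_th^\alpha\Big\|_{X_n}\Big).
\end{align*}

\begin{remark}\label{dominate}
Each of these dominates the energy of the same name in \cite{W}. This is immediate except for $E^f_\hi$, which in \cite{W} is the sum of the $L^2$ norms of
\[
W^{20N-10(|\alpha|+|\beta|)}(1+|v|)^{c(\beta)}\Lambda^\beta g^\alpha,\qquad|\alpha|+|\beta|\le N,\quad|c(\beta)|\le|\beta| .
\]
Each $\Lambda$ is either $\tilde\Omega_i$ or has the form $(a_1+a_2\omega)\cdot\nabla_{x,v}$ with symbols $a_1,a_2$. Here $\omega=\chi(q)(x\cdot v+\sqrt q)$, where $q=|x|^2+(x\cdot v)^2$ and $\chi$ is a smooth cutoff, equal to $0$ near $0$ and to $1$ near infinity. The $k$-th derivatives of the coefficients of $\Lambda$ are therefore $O(W^{2k+1})$. Hence $|\Lambda^\beta g|\lesssim W^{3|\beta|}\sum_{k\le|\beta|}|\nabla_{x,v}^kg|$, which proves the claim.
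\end{remark}

\subsection{A precise statement of the main theorem}\label{precise}

\begin{theorem}[A precise statement]\label{main}
Let $N\ge30$ and $\delta\in(0,1/10]$. There is $c_0=c_0(N)>0$ with the following property. Suppose that $\epsilon_0\le c_0\delta$ and
\begin{equation}\label{hyp}
\sum_{k\le N}\|W^{30N}\nabla_{x,v}^kf_0\|_{L^2_{x,v}}+\sum_{b\in\{|\nabla|\phi_0,\,\phi_1\}}\ \sum_{|\alpha|\le N}\Big(\|\Gamma^\alpha b\|_{L^2}+\sum_{n\le3}\|\Gamma^\alpha b\|_{X_n}\Big)\le\epsilon_0,
\end{equation}
where only words in $\p_{x_i}$, $\Omega_i$ and $x\cdot\nabla_x$ are required. Then \eqref{VN} has a global classical solution. It is unique among classical solutions with $\p\phi\in L^\infty_{\rm loc}(L^2_x\cap L^\infty_x)$ and $v^0f\in L^\infty_{\rm loc}L^2_{x,v}$. For all $t\ge0$,
\begin{gather}
\jb{t}^{-\delta}\big(E^f_\hi(t)+E^\phi_\hi(t)\big)+E^f_\lo(t)+E^\phi_\lo(t)\lesssim\epsilon_0,\label{T1}\\
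\jb{t}^{(3+j)/p}\Big|\int\nabla_x^j(f^p)\,dv\Big|^{1/p}\lesssim\epsilon_0,\qquad j\le N-5,\quad p=1,2,\dots,\label{T2}\\
(1+t+|x|)\,(1+|t-|x||)^{j+1}\,|\nabla_x^j\p\phi|\lesssim\epsilon_0,\qquad j\le N-3 .\label{T3}
\end{gather}
The solution scatters in the following sense. As $t\to\infty$, each $h^\alpha$ with $|\alpha|\le N$ converges in $L^2$. The functions $m_{\sigma\gamma}$ and $\nabla(1+|\nabla|)^{-1}h^\alpha$ in the low order energies converge in their respective norms. There are $f_\infty$ and $\phi_\infty$ with $Tf_\infty=0$ and $\Box\phi_\infty=0$ such that
\begin{equation}\label{T4}
\|\p(\phi-\phi_\infty)(t)\|_{H^N}+\sum_{|\sigma|<N}\Big\|(v^0)^{20N}\nabla_v^\sigma\int(f-f_\infty)(t)\,dx\Big\|_{L^2_v}\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{remark}
The case $N=200$ contains \cite[Theorem 4.1]{W}. Two points of that statement deserve comment.

First, scattering in \cite{W} means convergence in the low order energy, which sees only spatial averages of the Vlasov profile. This is the sense proved here. Convergence of $g$ itself is proved neither there nor here, and one expects a logarithmic drift as in \cite{B1,B2}.

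Second, \cite{W} writes $|f|^p$ in \eqref{T2}. This equals $f^p$ when $p$ is even, and also in the physical case $f_0\ge0$, since the sign is preserved. In the remaining case $\int|f|^p\,dv$ need not be smooth even at $t=0$.
\end{remark}

\subsection{Proof of the main theorem: an iteration argument}

By Lemma \ref{A1}, the hypothesis \eqref{hyp} implies
\begin{equation}\label{hyp2}
\sum_{k\le N}\Big(\|w_0^{60N}\nabla_{x,v}^kf_0\|_{L^2_{x,v}}+\big[\jb{x}^k\nabla^k(\nabla\phi_0,\phi_1)\big]_0\Big)\lesssim\epsilon_0 .
\end{equation}
Mollify the data and truncate $f_0$. This gives smooth data $(f_0^{(n)},\phi_0^{(n)},\phi_1^{(n)})$, with $f_0^{(n)}$ compactly supported, which satisfy \eqref{hyp2} uniformly. We arrange that they are within $2^{-n}$ of the given data in the seminorm $\|v^0f_0\|_{L^2}+\|(\nabla\phi_0,\phi_1)\|_{L^2}$. Starting from $\phi^{(0)}=0$, solve the linear equations
\[
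Tf^{(n)}=Q_4(\phi^{(n)},f^{(n)}),\qquad\Box\phi^{(n+1)}=\rho[f^{(n)}]
\]
with the $n$-th data. If $\phi^{(n)}$ satisfies \eqref{ball}, then Proposition \ref{vlasov} gives $\|\rho[f^{(n)}]\|_{\src}\lesssim\epsilon_0$. Proposition \ref{waveprop} then gives $\|\phi^{(n+1)}\|_{\wave}\le C_1\epsilon_0$, with $C_1=C_1(N)$. Choose $\epsilon_1=C_1\epsilon_0$, and $c_0$ so small that $\epsilon_1\le c\eta$. Then every iterate satisfies \eqref{ball} and the conclusions of Proposition \ref{vlasov}.

To prove convergence, work on an interval $[0,t_0]$ and let constants depend on $t_0$. Put
\[
a_n=\|\p(\phi^{(n+1)}-\phi^{(n)})\|_{L^2_x},\qquad b_n=\|v^0(f^{(n+1)}-f^{(n)})\|_{L^2_{x,v}} .
\]
The difference $F=f^{(n+1)}-f^{(n)}$ solves
\[
TF-Q_4(\phi^{(n+1)},F)=Q_4(\phi^{(n+1)}-\phi^{(n)},f^{(n)}).
\]
By \eqref{D} and \eqref{V1}, $\sup_x\|v^0Df^{(n)}\|_{L^2_v}\lesssim1$. Integration along characteristics thus gives $b_n(t)\lesssim2^{-n}+\int_0^ta_n$. The energy inequality gives $a_{n+1}(t)\lesssim2^{-n}+\int_0^tb_n$. Summing in $n$ and applying Gr\"onwall's lemma, we find that $\sum_n(a_n+b_n)$ is bounded on $[0,t_0]$. The same two inequalities, applied to the difference of two solutions, prove uniqueness.

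By \eqref{ptw} and \eqref{V1}, $(f^{(n)},\p\phi^{(n)})$ also converges in $C^2_{\rm loc}$. So the limit is a classical solution, and the flows and weights converge locally uniformly. By weak lower semicontinuity, the limit inherits \eqref{ball}, \eqref{ptw}, Lemma \ref{weight} and Proposition \ref{vlasov}. These bounds hold at every fixed time, because the equations express time derivatives through the other derivatives.

Now \eqref{T2} is \eqref{V6}, and \eqref{T3} follows from \eqref{gain} and \eqref{ptw}. The bound \eqref{T1} and the scattering statement are Proposition \ref{profileprop}. \qed

\begin{remark}
Global existence, \eqref{T2} and \eqref{T3} use only \eqref{hyp2} and $N\ge7$.
\end{remark}

\section{Energy estimate for the wave part}\label{wavepart}

\begin{proposition}\label{waveprop}
Let $\Box\psi=\rho$, with smooth data $(\phi_0,\phi_1)$ as in \eqref{hyp2}. Then $\|\psi\|_{\wave}\lesssim\epsilon_0+\|\rho\|_{\src}$.
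\end{proposition}

\begin{proof}
Let $|\alpha|\le N$. Expand $\Gamma^\alpha$ and substitute $\p_t^2=\Delta+\Box$. At $t=0$, this writes $\p\psi^\alpha$ as a linear combination of the terms
\begin{equation}\label{trace}
x^\sigma\nabla^\beta(\nabla\phi_0,\phi_1)\quad(|\sigma|\le|\beta|\le|\alpha|),\qquad x^\sigma\p^\beta\rho\quad(|\sigma|-1\le|\beta|\le|\alpha|-1).
\end{equation}
By \eqref{gain}, terms of the second kind are $O(\jb{x}|\rho|_{N-1})$. Also $[\jb{x}G]_0\lesssim\|\jb{x}^{3/2}G\|_{L^2}$ for any $G$. Hence $[\p\psi^\alpha]_0\lesssim\epsilon_0+\|\rho\|_{\src}$. Since $|\Box\psi^\alpha|\lesssim|\rho|_{|\alpha|}$, Lemma \ref{huygens} finishes the proof.
\end{proof}

\section{Energy estimate for the Vlasov part}\label{vlasovpart}

\subsection{The main estimates}

\begin{proposition}\label{vlasov}
Let $\phi$ be smooth and satisfy \eqref{ball}. Let $Tf=Q_4(\phi,f)$, with smooth, compactly supported data $f_0$ as in \eqref{hyp2}. Then
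\begin{gather}
|f|_{N-4}\lesssim\epsilon_0w^{-55N}\jb{t}^{\eta/2},\qquad|f|+|\p f|\lesssim\epsilon_0w^{-54N},\label{V1}\\
\int w^{-14}\,dv\lesssim\jb{t}^{-3},\label{V0}\\
\big\|w^{50N}|f|_N\big\|_{L^2_{x,v}}\lesssim\epsilon_0\jb{t}^\eta,\label{V2}\\
\big\|w^{49N}|\p\phi|_i\,|f|_l\big\|_{L^2_{x,v}}\lesssim\epsilon_0\epsilon_1\jb{t}^{-2+2\eta}\qquad(i,l\le N,\ i+l\le N+1),\label{V3}\\
\|\rho[f]\|_{\src}\lesssim\epsilon_0 .\label{V4}
\end{gather}
Moreover, for $j+|\alpha|\le N-5$ and all integers $p\ge1$,
\begin{gather}
|\nabla_x^j\Gamma^\alpha\rho[f]|\lesssim\epsilon_0\jb{t}^{-3-j}\big\langle x/\jb{t}\big\rangle^{-7},\label{V5}\\
\Big|\nabla_x^j\int f^p\,dv\Big|\le(C\epsilon_0)^p\jb{t}^{-3-j}.\label{V6}
\end{gather}
\end{proposition}

The proof relies on the next lemma, which is the second observation. It is proved in subsection \ref{averages}, using only Sections \ref{prelim} and \ref{fields}.

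\begin{lemma}\label{avg}
Let $TF=Q_\kappa(\phi,F)$, let $a$ be a symbol, and put $\psi=\int aF\,dv$. Let $P=\nabla_x^j\Gamma^\alpha$ and $k=j+|\alpha|\le N-1$. For $q\in\{2,\infty\}$ and $t\ge1$,
\begin{equation}\label{avg1}
t^{3+j-3/q}\|P\psi(t)\|_{L^q_x}\lesssim\|P\psi(1)\|_{L^q_x}+(1+\kappa)\int_1^ts^{2-3/q}\Big\|\int w^{2j+3}G_k(s)\,dv\Big\|_{L^q_x}ds,
\end{equation}
where $G_k(s)=s\sum_{i+l\le k}|\p\phi|_i|F|_l+s^{\eta-1}|F|_{k+1}$. In particular, if $k\le N-3$ and $|F|_{k+1}\le Aw^{-2k-10}\jb{t}^{1/2}$, then for all $t\ge0$
\begin{equation}\label{avg2}
|P\psi|\lesssim(1+\kappa)A\jb{t}^{-3-j}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{vlasov}]
By Lemma \ref{A2}, at $t=0$ we have
\begin{equation}\label{init}
\big\|w^{57N}|f|_{N-4}\big\|_{L^\infty_{x,v}}+\big\|w^{57N}|f|_N\big\|_{L^2_{x,v}}\lesssim\epsilon_0 .
\end{equation}
Let $F$ be as in Lemma \ref{key}. That lemma, Gr\"onwall's lemma and \eqref{mu} give, along every characteristic,
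\begin{equation}\label{gronwall}
|F|_k(t)\lesssim w\jb{t}^{\eta/2}|F|_k(0)+w\int_0^t\big(\jb{t}/\jb{s}\big)^{\eta/2}R_k(s)\,ds .
\end{equation}

\smallskip
\noindent\textbf{Step 1: Pointwise bounds.}
Since $R_{N-4}=0$, the first bound in \eqref{V1} follows from \eqref{init} and \eqref{gronwall}. For the second, let $e=\exp(4\phi(0,0)-4\phi)\sim1$. Then $\TT(ef)=0$ and $\TT(e\,\p f)=e\,Q_4(\p\phi,f)$. By \eqref{gain}, \eqref{ptw}, \eqref{D} and \eqref{wb},
\[
|Q_4(\p\phi,f)|\lesssim|\p^2\phi|\,\tau|f|_1\lesssim\jb{u}^{-2}|f|_1\lesssim\epsilon_0w^{4-55N}\jb{t}^{-2+\eta/2}.
\]
This is integrable in time.

\smallskip
\noindent\textbf{Step 2: Dispersion of the weight.}
The function $F=w^{-14}$ solves $TF=Q_0(\phi,F)$. At $t=0$, the equation gives $|F|_1\lesssim\jb{x}v^0w^{-14}\lesssim w^{-12}$. So \eqref{gronwall} yields $|F|_1\lesssim w^{-11}\jb{t}^{\eta/2}$, and \eqref{avg2} with $k=0$ is \eqref{V0}.

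We record two consequences. For any $H(x,v)$ and $\psi(x)$,
\begin{equation}\label{two}
\Big\|\int|H|\,dv\Big\|_{L^2_x}\lesssim\jb{t}^{-3/2}\|w^7H\|_{L^2_{x,v}},\qquad
\|w^{-9}\psi\|_{L^2_{x,v}}\lesssim\jb{t}^{-2}[\psi]_t .
\end{equation}
The first is the Cauchy--Schwarz inequality. For the second, use $w^{-2}\lesssim\min(1,\jb{u}/\jb{t})$ and decompose dyadically in $\jb{u}$:
\[
\|w^{-9}\psi\|_{L^2_{x,v}}^2\lesssim\jb{t}^{-3}\sum_{d\in\{1,2,4,\dots\}}\min\big(1,d/\jb{t}\big)^2\,d^{-1}[\psi]_t^2\lesssim\jb{t}^{-4}[\psi]_t^2 .
\]

\smallskip
\noindent\textbf{Step 3: The top order.}
By the first bound in \eqref{D}, \eqref{V1} and $\tau\lesssim w\jb{t}$,
\[
R_N\lesssim\tau|\p\phi|_{N-1}|f|_3+|\p\phi|_N\big(|f|_1+\tau|\p f|\big)
\lesssim\epsilon_0w^{-53N}\Big(\jb{t}^{1+\eta/2}|\p\phi|_{N-1}+\jb{t}\,|\p\phi|_N\Big).
\]
Note that the only field norm which grows is paired with a factor that carries no extra growth. By \eqref{two} and \eqref{ball},
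\[
\|w^{50N+1}R_N(s)\|_{L^2_{x,v}}\lesssim\epsilon_0\epsilon_1\jb{s}^{-1+\eta}.
\]
Multiply \eqref{gronwall} by $w^{50N}$ and take the $L^2$ norm over all characteristics. The flow preserves volume up to a bounded factor, so Minkowski's inequality gives
\[
\big\|w^{50N}|f|_N(t)\big\|_{L^2_{x,v}}\lesssim\epsilon_0\jb{t}^{\eta/2}\Big(1+\epsilon_1\int_0^t\jb{s}^{-1+\eta/2}ds\Big)\lesssim\epsilon_0\jb{t}^\eta .
\]
This is \eqref{V2}.

If $i\le N-3$, then \eqref{V3} follows from \eqref{V2} and $|\p\phi|_i\lesssim\epsilon_1w^2\jb{t}^{-2}$. Otherwise $l\le3$, and \eqref{V3} follows from \eqref{V1} and \eqref{two}.

\smallskip
\noindent\textbf{Step 4: The density.}
Let $\rho=\rho[f]$. By \eqref{two} and \eqref{V2}, $\||\rho|_N\|_{L^2_x}\lesssim\epsilon_0\jb{t}^{-3/2+\eta}$. To remove the loss below top order, use \eqref{avg1} with $F=f$, $j=0$, $q=2$ and $k\le N-1$. By \eqref{two}, \eqref{V2} and \eqref{V3},
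\[
\Big\|\int w^3G_k(s)\,dv\Big\|_{L^2_x}\lesssim s^{-3/2}\|w^{10}G_k(s)\|_{L^2_{x,v}}\lesssim\epsilon_0s^{-5/2+2\eta}.
\]
The integral in \eqref{avg1} therefore converges, and $\||\rho|_{N-1}\|_{L^2_x}\lesssim\epsilon_0\jb{t}^{-3/2}$. Since $\tau\lesssim\jb{t}+w$ and $\|\int w^2|f|_N\,dv\|_{L^2_x}\lesssim\epsilon_0$, we obtain \eqref{V4}.

For $|x|\le2\jb{t}$, \eqref{V5} follows from \eqref{avg2} and \eqref{V1}. For $|x|\ge2\jb{t}$ we have $w\ge|x|/2$, and \eqref{V1} alone suffices.

Finally, $F=f^p$ solves $TF=Q_{4p}(\phi,F)$. The Leibniz rule expands each derivative in $|F|_{N-4}$ into at most $p^N$ products, and in each product at most $N$ factors are differentiated. By \eqref{V1},
\[
|F|_{N-4}\le p^N(C\epsilon_0)^pw^{-54N}\jb{t}^{N\eta/2}.
\]
Now \eqref{avg2} gives \eqref{V6}, after enlarging $C$ to absorb the powers of $p$.
\end{proof}

\subsection{Decay of velocity averages}\label{averages}

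\begin{proof}[Proof of Lemma \ref{avg}]
Since $S=tT+y\cdot\nabla_x$, we have $(S+3)F=tTF+\nabla_x\cdot(yF)$. Multiply by $a$, integrate in $v$, and use the divergence form in \eqref{Q}. This gives
\[
(S+3)\psi=\Psi:=t\sum_{\nu=0}^3\p_\nu\phi\int a^\nu F\,dv+\nabla_x\cdot\int a\,y\,F\,dv .
\]
The $a^\nu$ are symbols of size $O(1+\kappa)$, defined by $\sum_\nu a^\nu\p_\nu\phi=(\kappa-3)a\,T\phi-K[\phi]\cdot\nabla_va$. By \eqref{gain} and \eqref{symb},
\[
|P\Psi|\lesssim\jb{u}^{-j}|\Psi|_k\lesssim(1+\kappa)\jb{u}^{-j}\int\Big(\tau\sum_{i+l\le k}|\p\phi|_i|F|_l+\frac{\jb{y}}{\jb{u}}|F|_{k+1}\Big)dv .
\]
For $t\ge1$ and every $v$, \eqref{wb} gives $\jb{u}^{-1}\lesssim w^2/t$, $\tau\lesssim wt$ and $\jb{y}\lesssim wt^\eta$. Hence
\[
t^j|P\Psi|\lesssim(1+\kappa)\int w^{2j+3}G_k\,dv .
\]

Let $n$ be the number of translations in $\alpha$. Then $P(S+3)=(S+3+j+n)P$, so that
\[
\frac{d}{dt}\Big(t^{3+j+n}(P\psi)(t,tx)\Big)=t^{2+j+n}(P\Psi)(t,tx).
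\]
Integrate over $[1,t]$, take the $L^q_x$ norm and divide by $t^n$. This proves \eqref{avg1}.

Under the additional assumptions, $|\p\phi|_k\lesssim w^2s^{-2}$, and so $w^{2j+3}G_k\lesssim Aw^{-5}s^{-1/2+\eta}$. By \eqref{rough}, the integrand in \eqref{avg1} with $q=\infty$ is $O(As^{-3/2+5\eta})$, which is integrable. For $t\le1$, \eqref{symb} gives $|P\psi|\lesssim A$ directly. This proves \eqref{avg2}.
\end{proof}

\section{Estimates for the profiles}\label{profiles}

Let $(f,\phi)$ be the solution constructed in Section \ref{setup}, and put $\rho=\rho[f]$. No further nonlinear argument is needed.

\begin{proposition}\label{profileprop}
The bound \eqref{T1} and the scattering statement of Theorem \ref{main} hold.
\end{proposition}

\subsection{The Vlasov profile}

Derivatives $\nabla_v$ of a profile correspond to the fields $Y_i=\p_{v_i}+t(\p_{v_i}\hat v)\cdot\nabla_x$ acting on the original function. These fields commute with $T$ and annihilate $y$. We have
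\[
v^0Y_i=\tilde L_i-\hat v_iS-y_i\p_t+\hat v_i\,y\cdot\nabla_x,\qquad tT=S-y\cdot\nabla_x .
\]
By induction,
\begin{equation}\label{Y}
|\nabla_x^jY^kF|\lesssim\jb{y}^k|F|_{j+k},\qquad|tTF|\lesssim\jb{y}|F|_1 .
\end{equation}

\noindent\textbf{The high order energy.}
By \eqref{wb}, $W(y,v)\lesssim w^{11/5}\jb{t}^{2\eta}$. So \eqref{Y} and \eqref{V2} give
\[
E^f_\hi\lesssim\jb{t}^{41N\eta}\big\|w^{45N}|f|_N\big\|_{L^2_{x,v}}\lesssim\epsilon_0\jb{t}^\delta .
\]

\noindent\textbf{The low order energy.}
Write $\|m\|=\|(v^0)^{20N}m\|_{L^2_v}$. By the Cauchy--Schwarz inequality with the weight $\jb{y}^2$,
\begin{equation}\label{xint}
\Big\|\int H\,dx\Big\|\lesssim\jb{t}^{2\eta}\|w^{2N+2}H\|_{L^2_{x,v}} .
\end{equation}
In particular $\|m_{\sigma\gamma}(0)\|\lesssim\epsilon_0$. Call $H$ \emph{negligible} if it is a sum of terms bounded by $\jb{y}^{N+1}v^0|\p\phi|_i|f|_l$, with $i,l$ as in \eqref{V3}. For such $H$, \eqref{xint} and \eqref{V3} give $\|\int H\,dx\|\lesssim\epsilon_0\jb{t}^{-3/2}$.

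Under $\int dx$ we may replace $\p_t$ by $T$ and $\nabla_v$ by $Y$. Hence Lemma \ref{comm} and \eqref{Q} give
\[
\p_t\nabla_v^\sigma\int g^\gamma dx=\sum_{\gamma_1+\gamma_2=\gamma}\int Y^\sigma\Big(Y\cdot\big(K[\phi^{\gamma_1}]f^{\gamma_2}\big)+(T\phi^{\gamma_1})f^{\gamma_2}\Big)dx .
\]
Expand by the Leibniz rule and use \eqref{Y}. If $|\sigma|+|\gamma|<N$, every term is negligible. If $|\sigma|+|\gamma|=N$, two terms remain:
\[
K[\phi]\cdot YY^\sigma f^\gamma\qquad\text{and}\qquad f\,Y^\sigma\big(Y\cdot K[\phi^\gamma]\big).
\]
Each is a $C^2$ function times a first derivative of a locally $L^2$ function, so we may compute with them as distributions.

The time derivative of the correction in $m_{\sigma\gamma}$ is $-\int Y\cdot(K[\phi]Y^\sigma f^\gamma)\,dx$. It cancels the first term up to a negligible one. For the second term, use $\p_{v_i}\hat v_j=(\delta_{ij}-\hat v_i\hat v_j)/v^0$ to compute
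\[
Y\cdot K[\psi]=3T\psi+\frac{t}{(v^0)^2}\big(\hat v\cdot\nabla_x\p_t\psi+\Delta\psi\big)=3T\psi+\frac{t}{(v^0)^2}\big(T\p_t\psi-\Box\psi\big).
\]
Let $A=Y^\sigma((v^0)^{-2}\p_t\phi^\gamma)$, so that $|A|\lesssim\jb{y}^N|\p\phi|_N$. We have $tf\,TA=T(tfA)-fA-(tTf)A$, and the last two terms are negligible by \eqref{Y}. Thus, up to negligible terms,
\[
f\,Y^\sigma\big(Y\cdot K[\phi^\gamma]\big)=T(tfA)+O\big(t\jb{y}^N|f|\,|\rho|_N\big).
\]
By \eqref{xint}, \eqref{V1}, \eqref{V0} and \eqref{V4}, the $x$-integral of the last term has norm $\lesssim\epsilon_0\jb{t}^{-2+(N+3)\eta}$. The $x$-integral of $T(tfA)$ is $\p_t\int tfA\,dx$. Since $fA$ is negligible, $\|\int tfA\,dx\|\lesssim\epsilon_0\jb{t}^{-1/2}$.

Integrating in time, we obtain $\|m_{\sigma\gamma}(t)-m_{\sigma\gamma}(s)\|\lesssim\epsilon_0\jb{s}^{-1/2}$ for $s\le t$. So $E^f_\lo\lesssim\epsilon_0$, and each $m_{\sigma\gamma}$ converges. For \eqref{T4}, take
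\[
f_\infty=\chi(x-t\hat v)\lim_{s\to\infty}\int f(s,x',v)\,dx',\qquad\chi\in C_c^\infty,\quad\int\chi=1 .
\]

\subsection{The wave profile}

We start with the initial values. Up to Riesz transforms, $h^\alpha(0)$ is a combination of the terms \eqref{trace}. Lemma \ref{A1} controls those of the first kind. For those of the second kind, use \eqref{init} and the elementary bounds
\[
\|G\|_{X_n}\lesssim\sum_{j\le n+1}\|\jb{x}^{n+2}\nabla^jG\|_{L^2},\qquad\|G\|_{X_*}\lesssim\sum_{j\le1}\|\jb{x}^2\nabla^jG\|_{L^2}.
\]
Riesz transforms are bounded on $L^2$, on $X_*$ and on $X_0\cap\dots\cap X_3$. We conclude that
\begin{equation}\label{h0}
\|h^\alpha(0)\|_{L^2\cap X_*}\lesssim\epsilon_0\quad(|\alpha|\le N),\qquad\|h^\alpha(0)\|_{X_n}\lesssim\epsilon_0\quad(|\alpha|\le20,\ n\le3).
\end{equation}

Next, $\p_th^\alpha=e^{it|\nabla|}\Box\phi^\alpha$. By \eqref{V4}, its $L^2$ norm is $O(\epsilon_0\jb{t}^{-3/2+\eta})$ for $|\alpha|\le N$. So $h^\alpha$ is bounded by $C\epsilon_0$ and converges in $L^2$. Let $\phi_\infty$ be the free wave whose profile is the limit of $h$. Taking for $\alpha$ the words in $\nabla_x$, we obtain the wave part of \eqref{T4}.

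\smallskip
\noindent\textbf{The low order energy.}
Let $|\alpha|\le20$ and $n\le3$. By \eqref{V5}, $\|\nabla^j(x^\sigma\Box\phi^\alpha)\|_{L^1}\lesssim\epsilon_0\jb{t}^{|\sigma|-j}$ for $j\le5$ and $|\sigma|\le3$. Hence
\[
|\nabla_\xi^n\widehat{\Box\phi^\alpha}|\lesssim\epsilon_0\jb{t}^n(1+\jb{t}|\xi|)^{-5}.
\]
Since $|\xi|^n|\nabla_\xi^ne^{it|\xi|}|\lesssim(1+t|\xi|)^n$, it follows that
\[
|\xi|^{n+1}|\nabla_\xi^n\p_t\widehat{h^\alpha}|\lesssim\epsilon_0\,|\xi|\,(1+\jb{t}|\xi|)^{-2}.
\]
The right side has time integral $O(\epsilon_0)$, and it is $O(\epsilon_0\jb{t}^{-1})$. The multiplier $\xi/(1+|\xi|)$ contributes a further factor $|\xi|$, which improves this to $O(\epsilon_0\jb{t}^{-2})$. With \eqref{h0}, we get $E^\phi_\lo\lesssim\epsilon_0$ and the convergence of $\nabla(1+|\nabla|)^{-1}h^\alpha$ in $X_n$.

\smallskip
\noindent\textbf{The high order energy.}
Consider operators $I$ of the form
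\[
\widehat{I[H]}=e^{it|\xi|}\int M(\xi,v)\hat H(\xi,v)\,dv,\qquad|\xi||M|+|\xi|^2|\nabla_\xi M|\lesssim(v^0)^{10}.
\]
Put $J_0=\int(v^0)^{10}|\hat H|\,dv$ and $J_1=\int(v^0)^{10}|\widehat{xH}|\,dv$. We have $\|w^{-4}\|_{L^2_{x,v}}\lesssim1$ by Lemma \ref{weight}. Together with \eqref{wb} and Plancherel's theorem, this shows that $J_0$ and $\jb{t}^{-1}J_1$ are bounded in $L^2_\xi\cap L^\infty_\xi$ by $C\|w^6H\|_{L^2_{x,v}}$. Moreover,
\[
|\widehat{I[H]}|\lesssim|\xi|^{-1}J_0,\qquad|\nabla_\xi\widehat{I[H]}|\lesssim|\xi|^{-2}J_0+|\xi|^{-1}(tJ_0+J_1).
\]
Use the $L^\infty_\xi$ bounds for the term $|\xi|^{-2}J_0$ and for $|\xi|\le1$, and the $L^2_\xi$ bounds otherwise. This gives
\begin{equation}\label{I}
\|I[H]\|_{L^2\cap X_0}+\jb{t}^{-1}\|I[H]\|_{X_*}\lesssim\|w^6H\|_{L^2_{x,v}} .
\end{equation}

We have $|\xi|-\hat v\cdot\xi\ge|\xi|/(2(v^0)^2)$. So by \eqref{modified}, $\tilde h^\alpha-h^\alpha$ is a sum of terms $I[f^\gamma]$. Differentiating \eqref{modified} and using \eqref{boxalpha}, we find
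\[
\p_t\widehat{\tilde h^\alpha}=ie^{it|\xi|}\sum_\gamma c_{\alpha\gamma}\int\frac{\widehat{Tf^\gamma}}{v^0(|\xi|-\hat v\cdot\xi)}\,dv .
\]
Insert Lemma \ref{comm} and \eqref{Q}, and integrate by parts in $v$. This writes $\p_t\tilde h^\alpha$ as a sum of terms $I[\p\phi^{\gamma_1}f^{\gamma_2}]$ with $|\gamma_1|+|\gamma_2|\le N$. Now \eqref{I}, \eqref{V2} and \eqref{V3} give
\[
\|\tilde h^\alpha-h^\alpha\|_{L^2\cap X_0}\lesssim\epsilon_0\jb{t}^\eta,\qquad\|\p_t\tilde h^\alpha\|_{X_*}\lesssim\epsilon_0\epsilon_1\jb{t}^{-1+2\eta}.
\]
Also $\|\tilde h^\alpha(0)\|_{X_*}\lesssim\epsilon_0$ by \eqref{h0} and \eqref{I}. Integrating in time and using $\epsilon_1\le\eta$, we conclude that $E^\phi_\hi\lesssim\epsilon_0\jb{t}^{2\eta}$. This completes the proof of Proposition \ref{profileprop}. \qed

\appendix
\section{The initial data}\label{data}

\begin{lemma}\label{A1}
Assume \eqref{hyp}. Let $b$ be $\phi_1$ or a component of $\nabla\phi_0$, and let $b'=x^\sigma\nabla^\beta b$ with $|\sigma|\le|\beta|\le N$. Then
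\[
\|b'\|_{L^2}+\sum_{n\le3}\|b'\|_{X_n}+\|b'\|_{X_*}+[b']_0\lesssim\epsilon_0 .
\]
Since $w_0^2\le W$, it follows that \eqref{hyp2} holds.
\end{lemma}

\begin{proof}
On the Fourier side, $\p_{x_j}$, $\Omega_j$ and $x\cdot\nabla_x$ become $i\xi_j$, rotations and $-3-\xi\cdot\nabla_\xi$. Away from the origin, $|\xi|\nabla_\xi$ is a combination of rotations and $\xi\cdot\nabla_\xi$, with smooth coefficients homogeneous of degree $0$. Thus \eqref{hyp} gives, for $0\le l\le N$,
\[
|\xi|^{l+k}|\nabla_\xi^k\hat b|\lesssim\epsilon_0|\xi|^{-1}\quad(l+k\le N+3),\qquad\big\||\xi|^{l+k}\nabla_\xi^k\hat b\big\|_{L^2}\lesssim\epsilon_0\quad(l+k\le N).
\]
These bounds are stable under multiplication by $\xi/|\xi|$, which lets us pass from $|\nabla|\phi_0$ to $\nabla\phi_0$.

Up to a constant, $\widehat{b'}=\nabla_\xi^\sigma(\xi^\beta\hat b)$. No mass appears at $\xi=0$, because $|\sigma|\le|\beta|$. The Leibniz rule and the bounds above, with $l=|\beta|-|\sigma|$, control $b'$ in $L^2$ and in $X_n$. Next, $\|b'\|_{X_*}\lesssim\|b'\|_{X_0}+\|b'\|_{X_1}$. The Littlewood--Paley pieces of $b'$ then satisfy $\|P_kb'\|_{L^2}\lesssim2^{k/2}\epsilon_0$ and $\|xP_kb'\|_{L^2}\lesssim2^{-k/2}\epsilon_0$. Hence
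\[
\|b'\|_{L^2(|x|\ge d)}\lesssim\epsilon_0\sum_{k\in\mathbb Z}\min\big(2^{k/2},\,2^{-k/2}d^{-1}\big)\lesssim\epsilon_0d^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{A2}
Under the assumptions of Proposition \ref{vlasov}, the bound \eqref{init} holds at $t=0$.
\end{lemma}

\begin{proof}
At $t=0$ we have $|f|_k\lesssim w_0^k\sum_{j\le k}|\p_{t,x,v}^jf|$. Use the Vlasov equation repeatedly to remove the time derivatives of $f$. For $k\le N$, this bounds $|f|_k$ by a finite sum of terms
\[
w_0^{2N}\,|\nabla_{x,v}^lf_0|\prod_r|\p^{i_r}\p\phi|,\qquad l+\sum_ri_r\le k .
\]
Factors with $i_r\le N-3$ are bounded, by \eqref{ptw}. The weight $w_0$ is comparable to a constant on unit balls, so Sobolev embedding in $\R^6$ gives $w_0^{60N}|\nabla_{x,v}^lf_0|\lesssim\epsilon_0$ for $l\le N-4$. This proves the pointwise bound. It also proves the $L^2$ bound for the terms in which every $i_r\le N-3$, by \eqref{hyp2}.

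In any other term exactly one factor has $i_r\ge N-2$, and $l\le2$. Estimate that factor in $L^2_x$ by \eqref{ball}, estimate $\nabla_{x,v}^lf_0$ pointwise, and use $\sup_x\|w_0^{-1}\|_{L^2_v}\lesssim1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Alinhac. The null condition for quasilinear wave equations in two space dimensions I. \textit{Invent. Math.} 145 (2001), 597--618.

\bibitem{BD} C. Bardos, P. Degond. Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 101--118.

\bibitem{B1} L. Bigorgne. Global existence and modified scattering for the solutions to the Vlasov--Maxwell system with a small distribution function. \textit{Anal. PDE} 18 (2025), 629--714.

\bibitem{B2} L. Bigorgne. Global dynamics of Vlasov--wave systems without the null condition under exponential momentum decay. arXiv:2608.27053.

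\bibitem{C1} S. Calogero. Spherically symmetric steady states of galactic dynamics in scalar gravity. \textit{Classical Quantum Gravity} 20 (2003), 1729--1741.

\bibitem{C2} S. Calogero. Global classical solutions to the 3D Nordstr\"om--Vlasov system. \textit{Comm. Math. Phys.} 266 (2006), 343--353.

\bibitem{FJS1} D. Fajman, J. Joudioux, J. Smulevici. A vector field method for relativistic transport equations with applications. \textit{Anal. PDE} 10 (2017), 1539--1612.

\bibitem{FJS2} D. Fajman, J. Joudioux, J. Smulevici. Sharp asymptotics for small data solutions of the Vlasov--Nordstr\"om system in three dimensions. arXiv:1704.05353.

\bibitem{Fr} S. Friedrich. Global small solutions of the Vlasov--Nordstr\"om system. arXiv:math-ph/0407023.

\bibitem{GS} R. Glassey, W. Strauss. Absence of shocks in an initially dilute collisionless plasma. \textit{Comm. Math. Phys.} 113 (1987), 191--208.

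\bibitem{H} L. H\"ormander. \textit{Lectures on Nonlinear Hyperbolic Differential Equations}. Springer, 1997.

\bibitem{IPWW} A. Ionescu, B. Pausader, X. Wang, K. Widmayer. On the asymptotic behavior of solutions to the Vlasov--Poisson system. arXiv:2005.03617.

\bibitem{K} S. Klainerman. Uniform decay estimates and the Lorentz invariance of the classical wave equation. \textit{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{W} X. Wang. Propagation of regularity and long time behavior of 3D massive relativistic transport equation I: Vlasov--Nordstr\"om system. \textit{Comm. Math. Phys.} 382 (2021), 1843--1934; arXiv:1804.06560.

\bibitem{WY} D. Wei, S. Yang. On the 3D relativistic Vlasov--Maxwell system with large Maxwell field. arXiv:2005.06130.

\end{thebibliography}

\end{document}
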